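\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ALB}{\textsc{AdaptLoadBal}}

\title{Adaptive Stochastic Load Balancing on Unrelated Machines\\ Has No Constant-Factor Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stochastic load balancing when the scheduler can react to what it observes. There are $m$ unrelated machines and $n$ independent jobs with known size distributions. A policy repeatedly picks a job, assigns it to a machine, and then learns its size. Its cost is the expected $\ell_p$-norm of the final loads, which for $p=\infty$ is the expected makespan. The best \emph{fixed} assignment can be approximated within an absolute constant for every $p$ [Gupta et al., SODA 18; Molinaro, SODA 19]. For the makespan of the best \emph{adaptive} policy, a constant factor is known on related machines, but only $O(\frac{\log m}{\log\log m})$ on unrelated ones [Eberle et al., IPCO 23].

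We show that a constant factor is impossible. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the adaptive problem is $\Omega(\log^* m)$-hard to approximate for the makespan and $\Omega(\log^* p)$-hard for the $\ell_p$-norm, even if all sizes take values in $\{0,1\}$. The same bounds hold in the classical model of stochastic scheduling, where a size is learned only as the job runs.

The main difficulty is that a policy sees the whole instance and chooses the order of the jobs itself. We use size distributions at many different scales to force every policy to build up its load in stages. The stages can be kept on disjoint machines with the help of a hidden hypergraph coloring, and in the negative instances they must pile up.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about how well an efficient scheduler can use the information that stochastic jobs reveal. The setting is the \textsc{Adaptive Stochastic $\ell_p$ Load Balancing Problem} ($\ALB_p$). We have $m$ machines and $n$ jobs. Job $j$ has a non-negative random size $Y_{ij}$ on machine $i$, whose distribution is part of the input, and different jobs are independent. A \emph{policy} works in $n$ steps. In each step it selects an unassigned job $j$ and a machine $i$, based on everything seen so far, assigns $j$ to $i$ irrevocably, and observes $Y_{ij}$. If $J_i$ is the random set of jobs that end up on machine $i$, the cost of the policy is
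\begin{align}
\E\|S\|_p,\qquad\text{where } S=(S_1,\ldots,S_m) \text{ and } S_i=\sum_{j\in J_i}Y_{ij}. \label{eq:obj}
\end{align}
We write $\OPT_p$ for the smallest cost of a policy. A \emph{polynomial-time policy} is a possibly randomized algorithm that computes each decision in polynomial time from the instance and the history. It has \emph{ratio} $\rho$ if its cost is at most $\rho\cdot\OPT_p$.

The non-adaptive version of the problem, where both the algorithm and the benchmark fix the assignment in advance, is well understood. Kleinberg, Rabani and Tardos~\cite{KRT} gave a constant-factor approximation for the makespan on identical machines, and Gupta, Kumar, Nagarajan and Shen~\cite{GKNS} extended it to unrelated machines. Molinaro~\cite{Mol} used Lata{\l}a's $L$-function method~\cite{Lat} to obtain one constant that works for all $p\in[1,\infty]$. For Bernoulli sizes, Ibrahimpur and Swamy~\cite{IS} obtained a constant for every monotone symmetric norm. These algorithms replace each random variable by a suitable deterministic effective size. Together they show that, up to constants, random sizes do not make the problem harder.

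However, the best fixed assignment can be worse than the best policy by a factor $\Omega(\frac{\log m}{\log\log m})$ for the makespan~\cite{GKNS}, so one would like the same guarantees against $\OPT_p$. On identical machines, list scheduling~\cite{Gra} has ratio 2 for the makespan. Eberle, Gupta, Megow, Moseley and Zhou~\cite{EGMMZ} obtained a constant ratio on related machines and ratio $O(\frac{\log m}{\log\log m})$ on unrelated machines. The recent paper~\cite{AGIOS} points to improving the latter as a challenging open question. On the side of lower bounds, the problem inherits the factor-$\frac32$ hardness of its deterministic case~\cite{LST}, but that case has a 2-approximation. Hardness results that come from the randomness, such as those of~\cite{GKNS} for evaluating an assignment and of~\cite{MPUZ} for completion times, concern exact computation. To our knowledge, nothing ruled out a constant ratio.

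\subsection{Our results and techniques}

We show that the constant-factor theorems of~\cite{GKNS,Mol} have no adaptive counterpart. Call an instance \emph{Bernoulli} if every $Y_{ij}$ takes values in $\{0,1\}$. Such an instance is just an $m\times n$ table of probabilities.

\begin{thm}\label{thm:main}
There is a constant $c>0$ such that, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the following hold even for Bernoulli instances.
\begin{enumerate}
\item No polynomial-time policy for $\ALB_\infty$ has ratio $o(\log^* m)$.
\item For every fixed $p\in[1,\infty)$, no polynomial-time policy for $\ALB_p$ has ratio $c\log^* p$.
\end{enumerate}
The same bounds apply to polynomial-time algorithms that only estimate the value $\OPT_p$.
\end{thm}

So on one and the same class of inputs, the best fixed assignment has a constant-factor approximation and the best policy does not. We do not know where between $\log^* m$ and $\frac{\log m}{\log\log m}$ the best ratio for the makespan lies.

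\paragraph{A single gap for all large $p$.} Both parts come from one reduction. In its negative case, the load in excess of $K-1$ is linear in $m$ for fixed $K$. This is what allows us to handle finite $p$.

\begin{thm}\label{thm:gap}
There is a computable function $R=R(K)$ with $\log^* R=O(K)$ and a randomized algorithm with the following properties. Given a power of two $K\ge2$ and a 3SAT formula of size $N$, the algorithm runs in time $N^{O(1)}\cdot 2^{2^{R^{O(1)}}}$ and outputs a Bernoulli instance with $m\ge N$ machines. With probability at least $\frac9{10}$ this instance satisfies:
\begin{enumerate}
\item If the formula is satisfiable, some policy has $\E\|S\|_\infty\le2$.
\item If the formula is unsatisfiable, every policy has $\Pr\big(\sum_i (S_i-K+1)^+\ge m/R\big)\ge\frac9{10}$.
\end{enumerate}
\end{thm}

\paragraph{Scheduling in real time.} In the classical model of stochastic scheduling (see, e.g.,~\cite{MSU}) jobs run over time without preemption, and the size of a job becomes known only when it completes. The cost is the expected $\ell_p$-norm of the times at which the machines finish. For $p=\infty$ this is the problem $R\,||\,\E[C_{\max}]$. Our instances need only a small perturbation to work in this model; see Appendix~\ref{app:time}.

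\begin{cor}\label{cor:time}
The lower bounds of Theorem~\ref{thm:main} also hold in the real-time model, for sizes taking values in $\{\frac1n,1+\frac1n\}$.
\end{cor}

\paragraph{Techniques.} The starting point is a hypergraph in which either the vertices can be $K$-colored so that almost every edge has all colors, or every dense set of vertices contains many edges (Section~\ref{sec:rainbow}). Vertices correspond to machines, and edges to lists of machines on which a job is unlikely to create load. Suppose the load had to be placed in $K$ successive stages. In the first case, stage $b$ could use only machines of color $b$, and the stages would never meet. In the second case, many lists of stage $b$ would lie entirely among the machines that already have load $b-1$, and the load would keep growing. The latter is the layered argument behind the online lower bounds of~\cite{ANR,ABKU}. The benefit of having one choice in each class of a partition is familiar from V\"ocking's asymmetric allocation~\cite{Voc}.

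Our problem, though, has no arrival order and no precedence constraints. The main work is to create the stages from the size distributions alone (Section~\ref{sec:instance}). We give each job a long sequence of lists, called levels, and group the jobs in a forest. Bad luck prevents a policy from finishing all jobs at the levels below $k$, and the levels above $k$ have far too little capacity for those that are left. So every level must be used. A policy can still try to serve first those jobs whose future lists are filling up. To prevent this, each stage consists of so many levels that almost \emph{all} jobs are in this situation together. The number of levels then grows like a tower from stage to stage, which is the source of the $\log^*$, much as in the hardness of asymmetric $k$-center~\cite{CGH}.

Apart from standard probabilistic inequalities, the only external result we use is the hardness of Label Cover~\cite{MR}.

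\subsection{Notation}

Logarithms are in base 2, and $\log^* x$ is the number of times the logarithm must be applied to $x$ to get a value at most 1. We write $x^+=\max\{x,0\}$. In a Bernoulli instance, an assignment is a \emph{hit} if its realized size is 1. A machine is \emph{loaded} once it has received a hit, and \emph{empty} before that. We use the Chernoff bounds for a binomial variable $Z$ in the following form: $\Pr(Z<\mu/2)\le \exp(-\mu/8)$ if $\E Z\ge\mu$, and $\Pr(Z>2\mu)\le\exp(-\mu/3)$ if $\E Z\le\mu$.

\section{Hidden rainbow colorings}\label{sec:rainbow}

It is convenient to describe a hypergraph by a procedure that samples one of its edges.

\begin{thm}\label{thm:rainbow}
Let $K\ge2$, $D=K^{K+1}$ and $\eta\in(0,\frac12)$. Given a 3SAT formula of size $N$, one can construct a set $V$ with $|V|\ge\max\{N,1/\eta\}$ and a procedure that samples a tuple $(v_1,\ldots,v_D)\in V^D$, both running in time $N^{O(1)}\cdot2^{2^{(D/\eta)^{O(1)}}}$, such that:
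\begin{enumerate}
\item (uniformity) Each $v_r$ is uniformly distributed on $V$.
\item (completeness) If the formula is satisfiable, there is a coloring $\chi:V\to[K]$ such that the tuple contains all $K$ colors with probability at least $1-\eta$.
\item (soundness) If the formula is unsatisfiable, then for every $H\subseteq V$,
$$\Pr(v_1,\ldots,v_D\in H)\ge\Big(\frac{|H|}{|V|}\Big)^{D}-\eta.$$
\end{enumerate}
\end{thm}

Results of this kind are known. See Guruswami, H{\aa}stad and Sudan~\cite{GHS} for two colors, and Guruswami and Lee~\cite{GL} for any constant number of colors, with perfect completeness and much smaller edges. We need a form in which $K$ and $\eta$ may depend on $N$, so we give a short proof in Appendix~\ref{app:rainbow} using H{\aa}stad's long-code technique~\cite{Has}. What matters below is that $D$ does not depend on $\eta$.

\section{Towards the reduction: Forcing an order on a policy}\label{sec:instance}

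\subsection{Why many scales are needed}

This subsection is informal and is not used in the proofs.

\paragraph{A first attempt.} Take $V$ as the set of machines and create $K$ small batches of unit jobs, each job restricted to the machines of a sampled tuple. Suppose the formula is unsatisfiable and the batches are revealed one at a time. If a $\delta$ fraction of the machines have load $b-1$, then about a $\delta^D$ fraction of batch $b$ can use only those machines, and this produces load $b$. But a policy for our problem sees all batches from the start, and can simply compute one matching for all of them.

\paragraph{Levels.} So we let each job have lists at several levels, and make the \emph{outcomes} at the lower levels determine which jobs need the higher ones. Let $s_0\ll s_1\ll s_2\ll\cdots$. We choose the hit probability at level $k$ so that this level has room for roughly a $1/s_{k-1}$ fraction of the jobs. Large groups of jobs share their lists at all levels below $k$. With some probability the first few jobs of a group produce enough hits to fill all these lists, and then the rest of the group must move up. This probability is small, but it does not depend on $s_k$. If $s_k$ is large enough, the levels above $k$ cannot absorb the displaced jobs, and they must use level $k$.

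\paragraph{Blocks of levels.} One level per color is still not enough. When a small set $H$ of machines becomes heavily loaded, only a small fraction of the jobs have a future list inside $H$, and the policy can dispose of these jobs early. We therefore devote a whole block of $L_b$ levels to color $b$, with $L_b$ much larger than all parameters of the earlier blocks. Then for every $H$ of the relevant density, almost every job has a list inside $H$ at some level of the block. The levels of one block use disjoint pools of machines, so in the satisfiable case they do not interfere with each other.

\subsection{The instance}\label{sec:construction}

\paragraph{Parameters.} Fix a power of two $K\ge2$ and let $D=K^{K+1}\ge8$. Set $s_0=1$ and $\delta_0=\frac12$. For $b=1,\ldots,K$ in turn, let $L_b=\delta_{b-1}^{-3D}$, let the \emph{block} $I_b$ consist of the first $L_b$ positive integers not in earlier blocks, and define
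\begin{align}
T_k=2DKk,\qquad s_k=(L_b\,s_{k-1})^{6T_k}\quad\text{for }k\in I_b,\qquad\quad \delta_b=(s_{\max I_b})^{-2}. \label{eq:param}
\end{align}
Finally, let
$$\Lambda=\max I_K,\qquad W=s_\Lambda,\qquad R=\delta_K^{-3D}=W^{6D}.$$
The numbers $L_b$ and $s_k$ are increasing powers of two. For $k\in I_b$ we will freely use the immediate bounds
\begin{align}
L_b\ge2^{3D}\ge32D^2,\qquad L_b\ge\frac{16}{\delta_{b-1}^2},\qquad T_k\ge32,\qquad k\le s_{k-1},\qquad L_b^{192}\le s_k\le W. \label{eq:easy}
\end{align}
In Appendix~\ref{app:growth} we check that $\log^*R=O(K)$.

\paragraph{Machines.} Apply Theorem~\ref{thm:rainbow} with $\eta=1/R$, and let $X=I_1\times\cdots\times I_K$. The machines are the pairs $(v,x)\in V\times X$, so $m\ge\max\{N,R\}$. For $k\in I_b$, the \emph{pool} of level $k$ is
$$P_k=\{(v,x):x_b=k\},\qquad |P_k|=m/L_b.$$
The pools of each block partition the machines.

\paragraph{Jobs.} Take a forest with $m$ roots at depth 0, in which each node at depth $k-1$ has $s_k/s_{k-1}$ children, for $k=1,\ldots,\Lambda$. The jobs are the $n=mW$ leaves. There are $ms_k$ nodes at depth $k$, each with $W/s_k$ jobs below it.

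\paragraph{Lists.} For $k\in I_b$, a \emph{random level-$k$ tuple} is obtained as follows: sample $(v_1,\ldots,v_D)$ as in Theorem~\ref{thm:rainbow}, independently pick $x\in X$ uniformly subject to $x_b=k$, and take the machines $(v_1,x),\ldots,(v_D,x)$. Each entry is uniform on $P_k$. Every node $\nu$ at depth $k\ge1$ receives two random level-$k$ tuples, all choices being independent. Its \emph{list} $A(\nu)\subseteq P_k$ is the set of at most $2D$ machines in these two tuples. For a job $j$, let $A_k(j)$ be the list of the depth-$k$ node on the path from a root to $j$.

\paragraph{Sizes.} The \emph{level} of the pair $(i,j)$ is the smallest $k$ with $i\in A_k(j)$, and is $\infty$ if there is no such $k$. If the pair has level $k$, then $Y_{ij}$ equals 1 with probability $q_k$ and 0 otherwise, where
\begin{align}
q_k=\frac{s_{k-1}}{8DL_bW}\quad\text{for }k\in I_b,\qquad\qquad q_\infty=1. \label{eq:q}
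\end{align}
For finite $k$ this says that $n/s_{k-1}$ assignments at level $k$ produce $|P_k|/(8D)$ hits in expectation. The instance can clearly be written down within the time claimed in Theorem~\ref{thm:gap}.

\section{Adaptive $\ell_p$ Load Balancing: Analysis of the reduction}

We now prove Theorems~\ref{thm:gap} and~\ref{thm:main}, in four steps.
\begin{enumerate}
\item For a satisfiable formula, we turn the coloring into a policy that almost always has makespan at most 1.
\item For an unsatisfiable formula, we show that every dense set of machines contains a list of almost every job.
\item We use this to show that any policy goes through $K$ stages, each of which raises the load of a positive fraction of the machines.
\item We translate the resulting gap to $\ell_p$-norms.
\end{enumerate}

\subsection{A good policy from a coloring}\label{sec:yes}

Suppose the formula is satisfiable. Let $\chi$ be the coloring from Theorem~\ref{thm:rainbow}, and give machine $(v,x)$ the color $\chi(v)$. Consider a node $\nu$ at depth $k\in I_b$. From each of its two tuples select the first entry of color $b$, or simply the first entry if none has color $b$. The two selected machines are the \emph{endpoints} of $\nu$. The node is \emph{proper} if both endpoints have color $b$ and $A(\nu)$ is disjoint from the lists of the strict ancestors of $\nu$. In that case every job below $\nu$ has level exactly $k$ on both endpoints.

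The policy runs rounds $k=1,\ldots,\Lambda$. In round $k$ it \emph{defers} some nodes of depth $k$. All roots count as deferred, and the \emph{active} nodes of round $k$ are the children of the deferred nodes of depth $k-1$. Round $k$ works as follows.
\begin{enumerate}
\item Defer all active nodes that are not proper. The remaining active nodes are \emph{waiting}.
\item While there are waiting nodes, remove one of them, $\nu$, choosing one with a loaded endpoint whenever possible.
\begin{enumerate}
\item If both endpoints of $\nu$ are loaded, defer $\nu$.
\item Otherwise pick an empty endpoint, and assign to it the unassigned jobs below $\nu$, one at a time, until there is a hit or none is left. If there is a hit, defer $\nu$.
\end{enumerate}
\end{enumerate}
After round $\Lambda$, each remaining job in turn goes to a machine of smallest current load.

At the end of round $k$, every unassigned job lies below a deferred node of depth $k$. The rounds use only empty machines, so they create no load above 1. Since the total load is at most $n=mW$, the final makespan is never above $W$. Also, the only round that can use machine $(v,x)$ is round $x_{\chi(v)}$. Hence the endpoints of all proper nodes of depth $k$ are empty when round $k$ starts.

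Say that round $k$ \emph{succeeds} if it produces at most $|P_k|/(4D)$ hits and defers at most $m/2$ nodes. There can be far more than $m$ active nodes, so the second condition asks that Step 2(a) be very rare. The priority rule ensures this, by a path-counting argument like the one used for cuckoo hashing~\cite{PR}.

\begin{lemma}\label{lemma:round}
Conditioned on the success of rounds $1,\ldots,k-1$, round $k$ fails with probability at most $5W^3/R$. The probability is over both the lists and the job sizes.
\end{lemma}

\begin{proof}
Let $k\in I_b$. Condition on the lists at depths below $k$ and on all outcomes in the earlier rounds. This fixes the active nodes and reveals nothing about the lists at depth $k$. At most $m$ nodes of depth $k-1$ were deferred, so the number of active nodes is $a\le ms_k/s_{k-1}\le n$.

Draw for every job a fresh Bernoulli variable with mean $q_k$, to be used as its size if it is assigned in this round. Call an active node \emph{hot} if one of the $W/s_k$ variables below it equals 1. Active nodes are hot independently of each other and of the lists, each with the same probability $\rho\le q_kW/s_k$. By~\eqref{eq:q},
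\begin{align}
a\rho\le\frac{|P_k|}{8D}. \label{eq:hot}
\end{align}
View each active node as an edge between its endpoints. Call an active node $\nu$ \emph{linked} if its endpoints coincide or are joined by a path of hot nodes other than $\nu$.

\begin{claim}
Every node deferred in round $k$ is improper, hot, or linked.
\end{claim}

\begin{proof}
\renewcommand\qedsymbol{$\diamond$}
Divide Step 2 into phases, starting a new phase each time the removed node has no loaded endpoint. By the priority rule, at that moment no waiting node has a loaded endpoint. So when a node is removed, any loaded endpoint it has was loaded during the current phase.

The first node of a phase loads at most one machine. Each later node of the phase has a loaded endpoint, and if it loads its other endpoint then it is hot. By induction, all machines loaded in a phase are connected through hot nodes. A proper node that is deferred without being hot is deferred in Step 2(a). Its endpoints were then both loaded in the current phase, so it is linked.
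\end{proof}

The endpoints of the active nodes are independent and identically distributed. An endpoint is one of $D$ entries, each uniform on $P_k$, so it equals any given machine with probability at most $D/|P_k|$. Thus two independent endpoints coincide with probability $\kappa\le D/|P_k|$.

A path of length $t\ge0$ between the endpoints of $\nu$ is specified by a sequence of $t$ distinct active nodes other than $\nu$, each with an orientation. These nodes must be hot, and $t+1$ disjoint pairs of endpoints must coincide. By~\eqref{eq:hot} we have $2a\rho\kappa\le\frac14$, so
$$\Pr(\nu\text{ is linked})\le\sum_{t\ge0}(2a\rho)^t\kappa^{t+1}\le\frac{2D}{|P_k|}.$$
The lists of the ancestors of $\nu$ contain at most $2Dk$ machines, so $\nu$ is improper with probability at most $2\eta+4D^2k/|P_k|$. Since $|P_k|\ge R/L_b$, the bounds~\eqref{eq:easy} show that $\nu$ is improper or linked with probability at most $(2+6D^2kL_b)/R\le W^2/R$. By Markov's inequality and $a\le mW$, there are more than $m/4$ such nodes with probability at most $4W^3/R$.

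By~\eqref{eq:hot} and the Chernoff bound, there are more than $|P_k|/(4D)$ hot nodes with probability at most $\exp(-|P_k|/(24D))\le\exp(-R/W)\le W/R$. Only hot nodes produce hits, and each produces at most one. So if neither bad event occurs, the round succeeds.
\end{proof}

\begin{proof}[Proof of Item 1 of Theorem~\ref{thm:gap}]
If all rounds succeed, they load at most $\sum_k|P_k|/(4D)=Km/(4D)\le m/2$ machines. They also leave at most $m/2$ jobs, because the nodes of depth $\Lambda$ are single jobs. These jobs then go to empty machines, and the makespan is at most 1.

By Lemma~\ref{lemma:round} and $\Lambda\le W$, some round fails with probability at most $5W^4/R\le\frac1{10W}$. By Markov's inequality, with probability at least $\frac9{10}$ the lists are such that the failure probability over the job sizes is at most $1/W$. For such lists, $\E\|S\|_\infty\le1+W\cdot\frac1W=2$.
\end{proof}

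\subsection{Dense sets trap almost every job}

Now suppose the formula is unsatisfiable. A set $H$ of machines \emph{traps} job $j$ at level $k$ if $A_k(j)\subseteq H$.

\begin{lemma}\label{lemma:trap}
With probability at least $\frac9{10}$ the lists have the following property. For every $b\in[K]$ and every set $H$ of at least $\delta_{b-1}m$ machines, all but at most $\delta_{b-1}n/2$ jobs are trapped by $H$ at some level in $I_b$.
\end{lemma}

\begin{proof}
Fix $b$ and $H$, and write $\delta=\delta_{b-1}$. For $x\in X$ let $h(x)$ be the fraction of $v\in V$ with $(v,x)\in H$. Let $\gamma_k$ be the probability that a random level-$k$ tuple lies inside $H$. The soundness in Theorem~\ref{thm:rainbow} and Jensen's inequality give
$$\frac1{L_b}\sum_{k\in I_b}\gamma_k\ \ge\ \E_{x\in X}\big[h(x)^D\big]-\eta\ \ge\ \delta^D-\eta\ \ge\ \frac{\delta^D}2.$$
Hence $\sum_{k\in I_b}\gamma_k^2\ge L_b\delta^{2D}/4=\delta^{-D}/4\ge4/\delta$. Call a job \emph{free} if $H$ traps it at no level of $I_b$. The tuples along its path are independent, so a job is free with probability
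$$\prod_{k\in I_b}(1-\gamma_k^2)\le\exp(-4/\delta)\le\delta/4.$$

Let $k_0=\min I_b$. For each of the $ms_{k_0}$ nodes at depth $k_0$, consider the fraction of jobs below it that are free. These are independent $[0,1]$-valued variables with mean at most $\delta/4$. By Hoeffding's inequality, their average exceeds $\delta/2$ with probability at most $\exp(-ms_{k_0}\delta^2/8)\le\exp(-2m)$, where we used $s_{k_0}\ge16/\delta^2$. A union bound over the at most $K2^m$ pairs $(b,H)$ finishes the proof.
\end{proof}

\subsection{Every policy piles up load}\label{sec:no}

Fix lists with the property in Lemma~\ref{lemma:trap}, and fix any policy. By conditioning on its random bits, we may assume it is deterministic. Call a hit an \emph{overflow} if it lands on a machine whose load is already at least $K-1$. The total number of overflows is $\sum_i(S_i-K+1)^+$, and each machine receives at most $K-1$ hits that are not overflows. Let
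$$\cE=\{\text{the complete run has fewer than }\delta_Km\text{ overflows}\}.$$
Since $\delta_K=W^{-2}\ge1/R$, our goal is to show $\Pr(\cE)\le\frac1{10}$.

We will expose the randomness through \emph{tapes}. Suppose that at some stopping time we choose, based on the history, disjoint classes of machine-job pairs. Give each class an infinite sequence of independent uniform variables in $[0,1]$. From then on, let the $r$-th assignment $(i,j)$ made in a class be a hit exactly when the $r$-th entry of its tape is at most $\Pr(Y_{ij}=1)$. Each job is assigned once and each entry is read at most once, so this does not change the distribution of the run. In particular, we may use different classes to bound the probabilities of different events.

The first lemma says that the high levels have little room.

\begin{lemma}\label{lemma:capacity}
Let $\cC$ be the event that, for every $k\in[\Lambda]$, at most $32DKn/s_k$ jobs are assigned at levels greater than $k$ (including $\infty$). Then $\Pr(\cE\setminus\cC)\le\Lambda\exp(-m/W)$.
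\end{lemma}

\begin{proof}
Use one tape for each finite level $\ell$, from the start of the run. By~\eqref{eq:q}, among its first $16DKn/s_{\ell-1}$ entries the expected number that are at most $q_\ell$ is $2K|P_\ell|$. The actual number is at least $K|P_\ell|$, except with probability $\exp(-K|P_\ell|/4)\le\exp(-m/W)$. Suppose this holds for all $\ell$, and that $\cE$ occurs.

The pool $P_\ell$ then receives fewer than $(K-1)|P_\ell|+\delta_Km\le K|P_\ell|$ hits. So fewer than $16DKn/s_{\ell-1}$ jobs are assigned at level $\ell$. Every assignment at level $\infty$ is a hit, so there are at most $Km=Kn/s_\Lambda$ of these. The total at levels greater than $k$ is thus at most $16DKn\sum_{\ell=k}^{\Lambda}1/s_\ell\le32DKn/s_k$.
\end{proof}

For $b=0,\ldots,K$, let $\tau_b$ be the first time at which
\begin{align}
\text{at least }\delta_bm\text{ machines have load at least }b,\ \text{ and at least }\delta_bn\text{ jobs are unassigned}. \label{eq:stage}
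\end{align}
If this never happens, set $\tau_b=\infty$. Clearly $\tau_0=0$. The next lemma is the main step of the analysis.

\begin{lemma}\label{lemma:step}
For every $b\in[K]$, we have $\Pr\big(\cE\cap\cC\cap\{\tau_{b-1}<\infty\}\cap\{\tau_b=\infty\}\big)\le2\exp(-m/W^2)$.
\end{lemma}

\begin{proof}
Condition on a history up to time $\tau_{b-1}<\infty$. Write $L=L_b$, and let $H$ be the set of machines with load at least $b-1$ at this time. By~\eqref{eq:stage} and Lemma~\ref{lemma:trap}, at least $\delta_{b-1}n/2$ unassigned jobs are trapped by $H$ at some level in $I_b$. So there is a single level $k\in I_b$ and a set $J$ of unassigned jobs with
$$A_k(j)\subseteq H\ \text{ for all }j\in J,\qquad\qquad |J|\ge\frac{\delta_{b-1}n}{2L}\ge\frac{4n}{L^2}.$$
Set $T=T_k$ and $z=Ls_{k-1}$, so that $s_k=z^{6T}$. Also set
$$u=\frac{W}{L^2s_{k-1}},$$
which is an integer with $u\ge z^{6T-2}\ge T$.

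Call a node of depth $k-1$ \emph{rich} if at least $2u$ jobs of $J$ lie below it. The other nodes of this depth hold at most $2u\cdot ms_{k-1}=2n/L^2$ jobs of $J$, so the rich ones hold at least $2n/L^2$. Each holds at most $W/s_{k-1}$, and therefore there are at least $2ms_{k-1}/L^2$ rich nodes.

A \emph{low assignment} of a rich node $\nu$ is an assignment made after time $\tau_{b-1}$, at a level smaller than $k$, of any job below $\nu$. We use one tape for the low assignments of each rich node, and one further tape for the level-$k$ assignments of jobs in $J$. We first show that many jobs of $J$ cannot be assigned at low levels.

\begin{claim}\label{claim:up}
Except with probability $\exp(-m/W)$, the event $\cE$ implies that at least $(32DK+2)n/s_k$ jobs of $J$ are assigned at levels $k$ or greater.
\end{claim}

\begin{proof}
\renewcommand\qedsymbol{$\diamond$}
Let $q=1/(8DLW)$, and note that $q\le q_\ell$ for all $\ell<k$. Call a rich node \emph{unlucky} if at least $T$ of the first $u$ entries of its tape are at most $q$. We have $uq=1/(8DL^3s_{k-1})\le\frac12$, and by~\eqref{eq:easy}
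$$\frac{uq}T=\frac1{16D^2Kk\,L^3s_{k-1}}\ge\frac{1}{L^5s_{k-1}^2}\ge z^{-5}.$$
So rich nodes are unlucky independently, each with probability at least
$$\binom uTq^T(1-q)^u\ge\Big(\frac{uq}T\Big)^T(1-uq)\ge\frac12z^{-5T}.$$
The expected number of unlucky nodes is therefore at least
$$\mu:=\frac{ms_{k-1}}{L^2z^{5T}}\ge\frac{m}{z^{5T+2}}\ge\frac{8m}{s_k}\ge\frac{8m}W.$$
Except with probability $\exp(-m/W)$, there are at least $\mu/2$ of them. Suppose this is the case and $\cE$ occurs.

The low assignments of a node $\nu$ all go to the lists of $\nu$ and of its ancestors, which contain at most $2D(k-1)$ machines. If an unlucky node has $u$ or more low assignments, these include $T=2DKk$ hits, and so one of them is an overflow. Different nodes give different overflows. Hence this happens for fewer than $\delta_Km=m/W^2\le\mu/4$ unlucky nodes.

Thus at least $\mu/4$ rich nodes have fewer than $u$ low assignments. Every job is eventually assigned, so below each of these nodes at least $u$ jobs of $J$ are assigned at levels $k$ or greater. Their total number is at least
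\begin{align*}
\frac{\mu u}4=\frac{n}{4L^4z^{5T}}\ge\frac{z^{T-4}}4\cdot\frac n{s_k}\ge(32DK+2)\frac n{s_k}. \tag*{\qedhere}
\end{align*}
\end{proof}

Now look at the first $n/s_k$ entries of the tape for the level-$k$ assignments of $J$. The expected number of them that are at most $q_k$ is
$$\frac{nq_k}{s_k}\ge\frac{m}{8DLs_k}\ge\frac{4Km}{s_k^2}.$$
So, except with probability $\exp(-Km/(2s_k^2))\le\exp(-m/W^2)$, at least $2Km/s_k^2\ge2K\delta_bm$ of them are at most $q_k$.

Suppose that neither this exception nor the one in Claim~\ref{claim:up} occurs, and that $\cE$ and $\cC$ hold. We show that $\tau_b<\infty$. By Claim~\ref{claim:up} and the definition of $\cC$, at least $2n/s_k$ jobs of $J$ are assigned at level exactly $k$. Consider the moment just after the first $n/s_k$ of these assignments. At least $n/s_k\ge\delta_bn$ jobs are still unassigned. Moreover, these assignments have produced at least $2K\delta_bm$ hits, all on machines of $H$. Fewer than $\delta_Km\le\delta_bm$ of the hits are overflows, and each machine takes at most $K-1$ of the others. So at least $\delta_bm$ machines of $H$ have been hit since time $\tau_{b-1}$, and they now have load at least $b$. This is~\eqref{eq:stage}.
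\end{proof}

\begin{proof}[Proof of Item 2 of Theorem~\ref{thm:gap}]
If $\tau_K<\infty$, then at least $\delta_Km$ machines reach load $K$, and $\cE$ does not occur. So on $\cE$ there is some $b\in[K]$ with $\tau_{b-1}<\infty$ and $\tau_b=\infty$. Lemmas~\ref{lemma:capacity} and~\ref{lemma:step}, together with $m\ge R\ge W^{48}$, give
\begin{align*}
\Pr(\cE)\le(\Lambda+2K)\exp(-m/W^2)\le\frac{3W^3}{m}\le\frac1{10}. \tag*{\qedhere}
\end{align*}
\end{proof}

\subsection{From the gap to $\ell_p$-norms}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p\in[1,\infty]$ and $K$ satisfy $p\ge\log(KR)$, and consider an instance with the guarantee of Theorem~\ref{thm:gap}. We read $m^{1/\infty}$ as 1. If the formula is satisfiable, then $\OPT_p\le2m^{1/p}$, because $\|S\|_p\le m^{1/p}\|S\|_\infty$. On the other hand, suppose that $\sum_i(S_i-K+1)^+\ge m/R$. Then $\|S\|_\infty\ge K$, and for finite $p$
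$$\sum_iS_i^p\ \ge\ K^{p-1}\sum_{i:S_i\ge K}S_i\ \ge\ \frac{K^pm}{KR}\ \ge\ \Big(\frac K2\Big)^pm.$$
So if the formula is unsatisfiable, every policy has $\|S\|_p\ge\frac K2m^{1/p}$ with probability at least $\frac9{10}$. In particular, the values of $\OPT_p$ in the two cases differ by a factor of at least $K/5$.

Now suppose a polynomial-time policy has ratio at most $K/40$. Generate the instance, simulate the policy once, and accept the formula if $\|S\|_p<\frac K2m^{1/p}$. If the formula is satisfiable and the instance has its guarantee, the policy has cost at most $\frac K{20}m^{1/p}$, so by Markov's inequality we accept with probability at least $\frac9{10}$. In both cases the overall probability of error is at most $\frac15$.

It remains to choose $K$. For Item 1, take the largest power of two for which the second factor in the running time of Theorem~\ref{thm:gap} is at most $N$. The reduction then takes polynomial time and $N\le m\le N^{O(1)}$. Since $\log^*R(K)=O(K)$, we have $K=\Omega(\log^*N)=\Omega(\log^*m)$.

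For Item 2, take the largest power of two with $\log(KR)\le p$. This is a constant, so the reduction again takes polynomial time, and $K=\Omega(\log^*p)$. Such a $K$ exists once $p$ exceeds an absolute constant. For smaller $p$ the statement is trivial if $c$ is small enough that $c\log^*p<1$.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:rainbow}}\label{app:rainbow}

A \emph{Label Cover} instance consists of a bipartite multigraph with edge set $E$, two alphabets $\Sigma$ and $\Gamma$, and a map $\pi_a:\Sigma\to\Gamma$ for each edge $a$. A labeling $\lambda$ gives each left vertex a label in $\Sigma$ and each right vertex a label in $\Gamma$. It satisfies the edge $a=(u,w)$ if $\pi_a(\lambda(u))=\lambda(w)$.

\begin{thm}[Moshkovitz and Raz~\cite{MR}]\label{thm:MR}
For every $\varepsilon>0$, possibly depending on $N$, a 3SAT formula of size $N$ can be reduced to a Label Cover instance whose graph has size $N^{1+o(1)}\mathrm{poly}(1/\varepsilon)$ and whose alphabets have size at most $2^{\mathrm{poly}(1/\varepsilon)}$, in time polynomial in these quantities. If the formula is satisfiable, some labeling satisfies all edges. Otherwise no labeling satisfies more than an $\varepsilon$ fraction of them.
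\end{thm}

Apply this theorem with $\varepsilon=\zeta\,(\frac{\eta}{2D})^4$, where $\zeta=\eta/K$. Let $V=E\times\Z_K^\Sigma\times[N\lceil1/\eta\rceil]$. For a left vertex $u$ and a function $f\in\Z_K^\Sigma$, the \emph{copies} of $(u,f)$ are the elements $(a,f,t)\in V$ such that $u$ is the left end of $a$. A \emph{noise vector} $\xi\in\Z_K^\Sigma$ has independent coordinates, each set to 0 with probability $1-\zeta$ and chosen uniformly otherwise. The tuple is sampled as follows.
\begin{enumerate}
\item Let $w$ be the right end of a uniformly random edge. Choose $\bg=(g_r)_{r\in\Z_K}$, where the $g_r\in\Z_K^\Gamma$ are independent and uniform.
\item Independently for each $c\in\Z_K^K$, choose a uniform edge $a=(u,w)$ at $w$ and a uniform $f\in\Z_K^\Sigma$. Then for each $r\in\Z_K$ draw a fresh noise vector $\xi$ and output a uniformly random copy of
$$\big(u,\ f+(g_r+c_r)\circ\pi_a+\xi\big).$$
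\end{enumerate}
Here $g_r+c_r$ is obtained by adding the constant $c_r$ to every value of $g_r$. The procedure outputs $K^K\cdot K=D$ elements, and the running time is as claimed.

\paragraph{Uniformity.} In each output, $u$ is the left end of a uniform edge, and the function is uniform and independent of $u$. So the output is uniform on $V$.

\paragraph{Completeness.} Let $\lambda$ satisfy all edges. Identify $[K]$ with $\Z_K$, and give every copy of $(u,f)$ the color $f(\lambda(u))$. Consider the vector $c$ with $c_r=r-g_r(\lambda(w))$ for all $r$. Its $r$-th output has color $f(\lambda(u))+r+\xi(\lambda(u))$. With probability at least $1-K\zeta=1-\eta$, all $K$ noise terms are zero, and then these outputs have all $K$ colors.

\paragraph{Soundness.} Fix $H\subseteq V$ and let $\mu=|H|/|V|$. Let $F_u(f)$ be the fraction of the copies of $(u,f)$ that lie in $H$, and let $G_u(f)=\E_\xi F_u(f+\xi)$. For a pair $y=(a,f)$ with $a=(u,w)$, define $G_y:\Z_K^\Gamma\to[0,1]$ by $G_y(g)=G_u(f+g\circ\pi_a)$. Given $w$, let $y$ be distributed as in Step 2, and put
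$$h_w(\bg)=\E_y\prod_{r\in\Z_K}G_y(g_r)\in[0,1].$$
Write $\bg+c=(g_r+c_r)_r$. The choices for different $c$ are independent given $w$ and $\bg$, so
\begin{align}
\Pr(v_1,\ldots,v_D\in H)=\E_{w,\bg}\prod_ch_w(\bg+c)\ \ge\ \E_{w,\bg}\big[h_w(\bg)^{K^K}\big]-\sum_c\E_{w,\bg}\big|h_w(\bg+c)-h_w(\bg)\big|. \label{eq:sound}
\end{align}
By Jensen's inequality, $\E_{w,\bg}\,h_w(\bg)=\E_{w,y}(\E_gG_y(g))^K\ge\mu^K$. A second application shows that the first term on the right of~\eqref{eq:sound} is at least $\mu^D$. We will prove that
\begin{align}
\E_{w,\bg}\big|h_w(\bg+c)-h_w(\bg)\big|\le\eta/D\qquad\text{whenever $c$ has a single non-zero entry.} \label{eq:shift}
\end{align}
Since $\bg$ is uniform, changing one entry at a time then gives the bound $K\eta/D$ for arbitrary $c$. The sum in~\eqref{eq:sound} is then at most $K^K\cdot K\eta/D=\eta$, as required.

To prove~\eqref{eq:shift}, let $s$ be the non-zero entry of $c$, and let $\Delta_y(g)=G_y(g+s)-G_y(g)$. Let $y'=(a',f')$, with $a'=(u',w)$, be an independent copy of $y$ given $w$. With inner products taken over a uniform $g$,
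$$\E_\bg\big(h_w(\bg+c)-h_w(\bg)\big)^2=\E_{y,y'}\Big[\ip{\Delta_y}{\Delta_{y'}}\,\ip{G_y}{G_{y'}}^{K-1}\Big]\le\E_{y,y'}\big|\ip{\Delta_y}{\Delta_{y'}}\big|.$$
By two applications of Cauchy--Schwarz, it now suffices to show
\begin{align}
\E_{w,y,y'}\ip{\Delta_y}{\Delta_{y'}}^2\le(\eta/D)^4=16\varepsilon/\zeta. \label{eq:fourth}
\end{align}

Let $\omega$ be a primitive $K$-th root of unity, and expand $F_u(f)=\sum_{\alpha\in\Z_K^\Sigma}\hat F_u(\alpha)\,\omega^{\alpha\cdot f}$. Then $\sum_\alpha|\hat F_u(\alpha)|^2\le1$ and $\hat G_u(\alpha)=(1-\zeta)^{|\alpha|}\hat F_u(\alpha)$, where $|\alpha|$ is the size of the support of $\alpha$. Define $\pi_a(\alpha)\in\Z_K^\Gamma$ by summing the entries of $\alpha$ over each fiber of $\pi_a$, so that $\alpha\cdot(g\circ\pi_a)=\pi_a(\alpha)\cdot g$. With $\mathbf 1$ denoting the all-ones vector,
$$\Delta_y(g)=\sum_\alpha\hat G_u(\alpha)\,\omega^{\alpha\cdot f}\,\big(\omega^{s\,\pi_a(\alpha)\cdot\mathbf 1}-1\big)\,\omega^{\pi_a(\alpha)\cdot g}.$$
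The factor in parentheses has modulus at most 2, and it vanishes when $\pi_a(\alpha)=0$. Hence $\ip{\Delta_y}{\Delta_{y'}}$ is a sum over the pairs $(\alpha,\alpha')$ with $\pi_a(\alpha)=\pi_{a'}(\alpha')\ne0$. The term of such a pair is $\omega^{\alpha\cdot f-\alpha'\cdot f'}$ times a coefficient of modulus at most $4|\hat G_u(\alpha)||\hat G_{u'}(\alpha')|$. Parseval's identity in $(f,f')$ and the bound $(1-\zeta)^{2|\alpha|}\le1/(\zeta|\alpha|)$ give
\begin{align}
\E_{w,y,y'}\ip{\Delta_y}{\Delta_{y'}}^2\le\frac{16}\zeta\cdot\E_{w,a,a'}\sum_{\pi_a(\alpha)=\pi_{a'}(\alpha')\ne0}\frac{|\hat F_u(\alpha)|^2\,|\hat F_{u'}(\alpha')|^2}{|\alpha|}. \label{eq:decode}
\end{align}

Finally, consider the following random labeling. Each left vertex $u$ picks $\alpha$ with probability $|\hat F_u(\alpha)|^2$ and takes a uniform label from the support of $\alpha$. Each right vertex $w$ picks a uniform edge $a'=(u',w)$, picks $\alpha'$ with probability $|\hat F_{u'}(\alpha')|^2$, and takes any label in the support of $\pi_{a'}(\alpha')$. A vertex that picks nothing, or finds an empty support, takes an arbitrary label. If $\pi_a(\alpha)=\pi_{a'}(\alpha')\ne0$, then $\pi_a$ maps some element of the support of $\alpha$ to the label of $w$, so the edge $a$ is satisfied with probability at least $1/|\alpha|$. The expectation on the right of~\eqref{eq:decode} is therefore at most the expected fraction of satisfied edges, which is at most $\varepsilon$. This proves~\eqref{eq:fourth} and the theorem.

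\section{Growth of the parameters}\label{app:growth}

We show that $\log^*R=O(K)$. Put $L_{K+1}=R$, so that $L_{b+1}=(s_{\max I_b})^{6D}$ for all $b\in[K]$. Fix $b$ and write $L=L_b$. The block lengths at least double, so every $k\in I_b$ has $k\le2L$, and hence $6T_k+1\le24DKL+1\le L^2$. By~\eqref{eq:param},
$$\log(Ls_k)\le L^2\log(Ls_{k-1})\qquad\text{for all }k\in I_b.$$
For the first $k$ of the block we have $s_{k-1}\le L$, so $\log(Ls_{k-1})\le L$. Thus $\log s_{\max I_b}\le L^{2L+1}$, and
$$\log L_{b+1}\le6D\,L^{2L+1}\le L^{2L+2}\le2^{2^{L}}.$$
It follows that $\log^*L_{b+1}\le\log^*L_b+3$. Since $L_1=2^{3K^{K+1}}$, we get $\log^*R\le3K+\log^*L_1=O(K)$.

\section{Proof of Corollary~\ref{cor:time}}\label{app:time}

Take the instance of Section~\ref{sec:construction} and give job $j$ the processing time $Y_{ij}+\frac1n$ on machine $i$.

If the formula is satisfiable, run the policy of Section~\ref{sec:yes}, starting its $t$-th job at time $(t-1)/n$. At time $t/n$ this job has completed unless it is a hit, so its outcome is known in time for the next step. An empty machine is idle at each such time. So the simulation is valid as long as the policy uses only empty machines, and all jobs started in this way finish by time 2. With probability at least $1-1/W$ this covers all jobs. Otherwise, at the first step that would use a loaded machine, wait until time 2 and split the remaining jobs evenly among the machines. They finish by time $2+W(1+\frac1n)\le W+3$. The expected makespan is thus at most $2+(W+1)/W\le4$.

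Conversely, any real-time policy yields a policy in the sense of Section~\ref{sec:intro} that makes the same assignments, in the order of the starting times. Indeed, the latter policy knows the sizes of all jobs started so far, which is all it needs to simulate the former. Machine $i$ finishes no earlier than time $S_i$, so Item 2 of Theorem~\ref{thm:gap} also holds for the finishing times. The argument of Section~\ref{sec:final} now applies with the bound $2m^{1/p}$ replaced by $4m^{1/p}$ and the ratio $K/40$ replaced by $K/80$.

\end{document}
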